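\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{A direct construction of partial silting generators}
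\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angeleri H\"ugel, Marks and Vit\'oria showed that, in the derived category of a non-positive differential graded ring, a localising subcategory generated by compact objects has a partial silting generator. We give a short and elementary proof. The generator is a single approximation of the coproduct of the suitably shifted compact objects, and the argument needs neither Brown representability nor an existence theorem for torsion pairs.
\end{abstract}
\maketitle

\section{Introduction}
Localising subcategories generated by compact objects are the basic examples of smashing subcategories, although they are not the only ones (\cite{Ke}). Silting theory makes it possible to trade such a set of small generators for one large generator without positive self-extensions. For universal localisations of rings this was done by Marks and \v{S}\v{t}ov\'i\v{c}ek in \cite{MS}. For derived categories it was done by Angeleri H\"ugel, Marks and Vit\'oria, who proved the following result (\cite[Theorem 4.6]{AMV}).

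\medskip
\noindent{\bf Theorem}
{\em Let $R$ be a non-positive differential graded ring. Every compactly generated localising subcategory $\Lcal$ of $\D(R)$ has the form $\Loc(T)$ for a partial silting object $T$ of $\D(R)$. Moreover, $T$ is silting in $\Lcal$ and endows $\Lcal$ with a nondegenerate t-structure.}
\medskip

In \cite{AMV}, this is deduced from a classification of partial silting objects by TTF triples. That route passes through Neeman's theorem on t-structures in well generated categories (\cite{N3}), Bondarko's theorems on adjacent torsion pairs (\cite{Bo}), which rest on Brown representability and its dual, and the gluing of t-structures along a recollement. We are not aware of another proof in the literature.

The proof given here uses none of these. Let $\Sigma$ be a set of compact generators of $\Lcal$ and put $\Vcal=\Sigma^{\perp_{>0}}$. Starting from the coproduct of the objects of $\Sigma$ and killing all maps from their negative shifts, we obtain an object $T$ in $\Vcal\cap\Lcal$ such that
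$$\Vcal\cap T^\perp=\Vcal[1].$$
By this equality, each step in a resolution by copies of $T$ moves an object of $\Vcal$ one shift deeper into $\Vcal$. If $\sigma[n]$ lies in $\Vcal$ for some $\sigma$ in $\Sigma$, then after $n+1$ steps we reach an object receiving no nonzero map from $\sigma[n]$. Hence $\sigma$ is finitely built from coproducts of $T$, which gives both $\Loc(T)=\Lcal$ and $T^{\perp_{>0}}=\Vcal$. The same resolution, continued indefinitely, produces the t-structure. Beyond the basic properties of homotopy colimits, the only result we quote is that the compact objects of $\D(R)$ form the thick subcategory generated by $R$.

The tools are known, and our contribution is the shortcut just described. The construction of $T$ is the small object argument in the form of \cite[Theorem 4.3]{AI}. Building tilting objects from such approximations goes back to \cite{ET,AC}. Approximations of the generators already occur in the proof of \cite[Lemma 3.7]{AMV}, where they describe a coheart, and approximations of a given silting object yield complements in \cite[Section 4]{APV}. The resolution by copies of $T$, and its use to produce a t-structure, are found in \cite[Theorem 2]{NSZ} and \cite[Section 2]{Br}. Finite resolutions of this kind also appear in \cite[Theorem 3.4]{Br}.

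The note is organised as follows. Section 2 fixes the terminology and describes the one construction that we need. In Section 3 we show that the equality above forces $T$ to be partial silting. In Section 4 we construct $T$ and deduce the theorem.

\section{Preliminaries}
We work in a triangulated category $\Tcal$ with set-indexed coproducts, and subcategories are full and closed under isomorphisms. For a class of objects $\Xcal$ and a set of integers $I$, let $\Xcal^{\perp_I}$ consist of the objects $Y$ with $\Hom(X,Y[i])=0$ for all $X$ in $\Xcal$ and $i$ in $I$. We abbreviate $\Xcal^{\perp_{\{0\}}}$ to $\Xcal^\perp$, and define ${}^\perp\Xcal$ dually. An object $C$ is \textbf{compact} if $\Hom(C,-)$ preserves coproducts. A \textbf{localising} subcategory is a triangulated subcategory closed under coproducts; it is then closed under summands (see \cite[Proposition 1.6.8]{N2}). The smallest one containing $\Xcal$ is denoted by $\Loc(\Xcal)$, and it is called \textbf{compactly generated} when $\Xcal$ is a set of objects that are compact in $\Tcal$.

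\subsection{Torsion pairs and silting objects}
Two subcategories closed under summands form a \textbf{torsion pair} $(\Ucal,\Wcal)$ if $\Hom(\Ucal,\Wcal)=0$ and each object $X$ fits in a triangle $U\to X\to W\to U[1]$ with $U$ in $\Ucal$ and $W$ in $\Wcal$. The pair is a \textbf{t-structure} if also $\Ucal[1]\subseteq\Ucal$, and it is \textbf{nondegenerate} if $\bigcap_{n\in\Z}\Ucal[n]=0=\bigcap_{n\in\Z}\Wcal[n]$.

\begin{definition}\cite[Definition 3.1]{AMV}
For an object $T$, set $\Ucal_T={}^\perp(T^{\perp_{\leq0}})$. We call $T$ \textbf{partial silting} if
\begin{enumerate}
\item[(PS1)] $(\Ucal_T,T^{\perp_{\leq0}})$ is a torsion pair;
\item[(PS2)] $\Ucal_T\subseteq T^{\perp_{>0}}$;
\item[(PS3)] $T^{\perp_{>0}}$ is closed under coproducts.
\end{enumerate}
We call $T$ \textbf{silting} if $(T^{\perp_{>0}},T^{\perp_{\leq0}})$ is a t-structure.
\end{definition}

\subsection{Killing morphisms}

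\begin{construction}\label{construction}
Let $X_0$ be an object and let $\Scal_0,\Scal_1,\dots$ be sets of objects. Inductively, choose triangles
$$P_n\longrightarrow X_n\longrightarrow X_{n+1}\longrightarrow P_n[1],\qquad P_n=\coprod_{S\in\Scal_n}S^{(\Hom(S,X_n))},$$
in which the first map is the canonical one. Thus every map from an object of $\Scal_n$ to $X_n$ becomes zero in $X_{n+1}$. Let $X_\infty$ be the homotopy colimit of the $X_n$, that is, the cone of the map $1-\mathrm{shift}$ on $\coprod_nX_n$, and complete the structure maps to triangles
$$F_n\longrightarrow X_n\longrightarrow X_\infty\longrightarrow F_n[1].$$
\end{construction}

The triangle defining $X_\infty$ yields two standard formulas. For $C$ compact we have (\cite[Lemma 2.8]{N1})
\begin{equation}\label{colim}
\Hom(C,X_\infty)\cong\varinjlim\Hom(C,X_n),
\end{equation}
and for any $Z$ there is an exact sequence
\begin{equation}\label{milnor}
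0\longrightarrow{\varprojlim}^1\Hom(X_n,Z[-1])\longrightarrow\Hom(X_\infty,Z)\longrightarrow\varprojlim\Hom(X_n,Z)\longrightarrow0.
\end{equation}
They show that the $F_n$ inherit orthogonality from the $P_n$. The first statement below is a triangulated version of Eklof's lemma.

\begin{lemma}\label{orthogonality}
In Construction \ref{construction}, the following hold.
\begin{enumerate}
\item If $\Hom(P_n,Z)=0$ for all $n\geq 0$, then $\Hom(F_0,Z)=0$.
\item If $C$ is compact and $\Hom(C,P_n)=0$ for all $n\geq m$, then $\Hom(C,F_m)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any triangle $F\to A\xrightarrow{f}B\to F[1]$.

(1) We have $\Hom(F,Z)=0$ if and only if $\Hom(f,Z)$ is surjective and $\Hom(f,Z[1])$ is injective. So all the maps $X_n\to X_{n+1}$ have these two properties. The first gives ${\varprojlim}^1\Hom(X_n,Z)=0$, and then \eqref{milnor}, applied to $Z$ and to $Z[1]$, shows that $X_0\to X_\infty$ has both properties.

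(2) We have $\Hom(C,F)=0$ if and only if $\Hom(C,f)$ is injective and $\Hom(C[1],f)$ is surjective. By \eqref{colim}, these properties pass from the maps $X_n\to X_{n+1}$ with $n\geq m$ to the map $X_m\to X_\infty$.
\end{proof}

\section{A criterion for partial silting objects}
Let $\Sigma$ be a set of compact objects of $\Tcal$ and put $\Vcal=\Sigma^{\perp_{>0}}$. This class is closed under extensions, summands and coproducts, and
$$\Vcal[m]=\{\sigma[j]\mid\sigma\in\Sigma,\ j<m\}^\perp\qquad\text{for all }m\in\Z.$$
In particular, $\Vcal[1]=\Vcal\cap\Sigma^\perp\subseteq\Vcal$. We say that $\Sigma$ is \textbf{bounded above} if for each $\sigma$ in $\Sigma$ there is an $n\geq0$, depending on $\sigma$, such that $\sigma[n]$ lies in $\Vcal$.

\begin{proposition}\label{criterion}
Suppose that $\Sigma$ is bounded above, and let $T$ be an object of $\Vcal\cap\Loc(\Sigma)$ such that $\Vcal\cap T^\perp=\Vcal[1]$. Then
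\begin{enumerate}
\item $\Loc(T)=\Loc(\Sigma)$ and $T^{\perp_{>0}}=\Vcal$;
\item $T$ is partial silting in $\Tcal$;
\item $T$ is silting in $\Loc(T)$, and the associated t-structure is nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
Shifting the assumption on $T$, we get
\begin{equation}\label{step}
\Vcal[m]\cap T[m]^\perp=\Vcal[m+1]\qquad\text{for all }m\in\Z.
\end{equation}
Given an object $X_0$, we apply Construction \ref{construction} with $\Scal_m=\{T[m]\}$. Then $P_m$ is a coproduct of copies of $T[m]$, so it lies in $\Vcal[m]$, and $\Hom(T[m],P_m[1])=0$ by \eqref{step}. Thus every map $T[m]\to X_{m+1}$ factors through $X_m$, and so it vanishes:
\begin{equation}\label{killed}
X_{m+1}\in T[m]^\perp\qquad\text{for all }m\geq0.
\end{equation}

(1) We have $\Loc(T)\subseteq\Loc(\Sigma)$ by assumption, and $\Vcal\subseteq T^{\perp_{>0}}$ because $\Vcal[i]\subseteq\Vcal[1]\subseteq T^\perp$ for $i>0$. For the reverse inclusions, let $\sigma$ be in $\Sigma$ and take $X_0=\sigma[n]$ in $\Vcal$, with $n\geq 0$. Then $X_m$ lies in $\Vcal[m]$ for all $m\geq0$. Indeed, if this holds for $m$, then $X_{m+1}$ lies in $\Vcal[m]$ as an extension of $X_m$ and $P_m[1]$, and hence in $\Vcal[m+1]$ by \eqref{step} and \eqref{killed}.

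Since $\Hom(\sigma[n],\Vcal[n+1])=0$, the composite $X_0\to X_{n+1}$ is zero. By the octahedral axiom, it fits in a triangle $E\to X_0\to X_{n+1}\to E[1]$ in which $E$ is an iterated extension of $P_0,\dots,P_n$. Therefore $\sigma$ is a summand of $E[-n]$, an iterated extension of coproducts of copies of $T[-n],\dots,T[-1],T$. It follows that $\sigma$ lies in $\Loc(T)$ and that $T^{\perp_{>0}}\subseteq\sigma^{\perp_{>0}}$, as required.

(2) Condition (PS3) follows from (1). Now let $X_0$ be arbitrary. As $P_n$ lies in $\Vcal[m]$ for $n\geq m$, Lemma \ref{orthogonality}(2), applied to the objects $\sigma[j]$ with $j<m$, shows that $F_m$ lies in $\Vcal[m]$. So $X_\infty$ is an extension of $X_{m+1}$ and $F_{m+1}[1]$, both of which lie in $T[m]^\perp$ by \eqref{killed} and \eqref{step}. This holds for all $m\geq0$, so $X_\infty$ lies in $T^{\perp_{\leq0}}$. Moreover, $F_0$ lies in $\Ucal_T$ by Lemma \ref{orthogonality}(1). We have obtained a triangle
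\begin{equation}\label{truncation}
F_0\longrightarrow X_0\longrightarrow X_\infty\longrightarrow F_0[1]\qquad\text{with }F_0\in\Ucal_T\cap\Vcal\text{ and }X_\infty\in T^{\perp_{\leq0}},
\end{equation}
which proves (PS1). If $X_0$ lies in $\Ucal_T$, the second map in \eqref{truncation} is zero. Then $X_0$ is a summand of $F_0$ and lies in $\Vcal=T^{\perp_{>0}}$, which proves (PS2).

(3) Put $\Lcal=\Loc(T)$. An object of $T^{\perp_\Z}$ lies in $\Lcal^\perp$, so $\Lcal\cap T^{\perp_\Z}=0$. If $X_0$ lies in $\Lcal$, then by construction so does the whole triangle \eqref{truncation}. If $X_0$ also lies in $\Vcal=T^{\perp_{>0}}$, then so does $X_\infty$. In that case $X_\infty$ lies in $\Lcal\cap T^{\perp_\Z}=0$, and $X_0\cong F_0$ lies in $\Ucal_T$. Hence $(\Lcal\cap T^{\perp_{>0}},\Lcal\cap T^{\perp_{\leq0}})$ is a t-structure in $\Lcal$. It is nondegenerate, since an object with all of its shifts in one of the two classes lies in $\Lcal\cap T^{\perp_\Z}$.
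\end{proof}

\section{Compactly generated localising subcategories}
It remains to find an object $T$ as in Proposition \ref{criterion}, and to check that in $\D(R)$ a set of compact generators can be chosen to be bounded above. The first task needs no boundedness.

\begin{proposition}\label{existence}
Let $\Sigma$ be a set of compact objects of $\Tcal$ and let $\Vcal=\Sigma^{\perp_{>0}}$. Apply Construction \ref{construction} to $X_0=\coprod_{\sigma\in\Sigma}\sigma$, with $\Scal_n=\{\sigma[-i]\mid\sigma\in\Sigma,\ i>0\}$ for all $n$, and put $T=X_\infty$. Then $T$ lies in $\Vcal\cap\Loc(\Sigma)$ and $\Vcal\cap T^\perp=\Vcal[1]$.
\end{proposition}

\begin{proof}
By construction, $T$ lies in $\Loc(\Sigma)$. By \eqref{colim}, a map $\sigma[-i]\to T$ with $i>0$ factors through some $X_n$. It then becomes zero in $X_{n+1}$, so $T$ lies in $\Vcal$.

Let $V$ be in $\Vcal$. Then $\Hom(P_n,V)=0$ for all $n$, and Lemma \ref{orthogonality}(1) gives $\Hom(F_0,V)=0$. The triangle $F_0\to X_0\to T\to F_0[1]$ therefore yields exact sequences
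$$0\longrightarrow\Hom(T,V[1])\longrightarrow\Hom(X_0,V[1])\qquad\text{and}\qquad\Hom(T,V)\longrightarrow\Hom(X_0,V)\longrightarrow0.$$
As $\Hom(X_0,V[1])=0$, the first shows that $\Vcal[1]\subseteq\Vcal\cap T^\perp$. The second shows that $\Vcal\cap T^\perp\subseteq\Vcal\cap\Sigma^\perp=\Vcal[1]$.
\end{proof}

Let now $R$ be a non-positive differential graded ring and let $\D(R)$ be the derived category of dg $R$-modules, so that $\Hom(R,R[i])=H^i(R)=0$ for $i>0$. Recall from \cite[Section 5.3]{Kel} that the compact objects of $\D(R)$ form the smallest thick subcategory containing $R$.

\begin{theorem}\label{main}
Every compactly generated localising subcategory $\Lcal$ of $\D(R)$ has the form $\Loc(T)$ for a partial silting object $T$ of $\D(R)$. Moreover, $T$ is silting in $\Lcal$ and endows $\Lcal$ with a nondegenerate t-structure.
\end{theorem}

\begin{proof}
Write $\Lcal=\Loc(\Sigma)$ for a set $\Sigma$ of compact objects. The objects $X$ with $\Hom(X,R[i])=0$ for $i\gg0$ form a thick subcategory containing $R$, and hence containing $\Sigma$. After replacing each $\sigma$ in $\Sigma$ by a suitable shift, which does not change $\Lcal$, we may thus assume that $R$ lies in $\Vcal=\Sigma^{\perp_{>0}}$. The objects $Y$ such that $Y[n]$ lies in $\Vcal$ for $n\gg0$ now form a thick subcategory containing $R$, and hence containing $\Sigma$. So $\Sigma$ is bounded above, and Proposition \ref{criterion} applies to the object $T$ of Proposition \ref{existence}.
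\end{proof}

\begin{remark}
Propositions \ref{criterion} and \ref{existence} hold in every triangulated category with coproducts. They therefore show that \cite[Proposition 4.5]{AMV} remains true without its assumptions of well generation and dual Brown representability.
\end{remark}

\end{document}
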